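\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\newcommand{\be}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\res}[2]{\medskip\noindent{\bf (#1)} {\it #2}\medskip}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\M{{\bf M}}
\begin{document}

\begin{center}
{\bf CAUSAL EXTENSIONS OF COMPLEX-QUATERNIONIC SPACE AND \\
THE UNIQUENESS OF MINKOWSKI GEOMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\footnotesize {\bf Abstract.}
We determine the real causal geometry forced by the automorphism group
$SO(3,\C)$ of the biquaternion algebra. The bilinear coordinates proposed
earlier for this purpose carry no action of the group. We consider instead
all linear extensions of the 3D complex space that admit an invariant causal
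cone. The smallest one is ten-dimensional and unique, and its four
additional coordinates form Minkowski space with the usual light cone. Every
extension of dimension below fifteen projects onto it, and this bound is
sharp. A complex path has a unique causal lift of least interval exactly
when its increments generate the algebra. The result is an exactly covariant
map from complex paths onto all world lines with timelike separated ends,
with an arbitrary geometric phase. We also obtain a unique local law of
second order and a sharp bound on the time spent on a closed path. For all
larger complex matrix algebras the minimal extension is not unique.}

\section{Introduction. Complex space and the problem \\
of covariant real coordinates}

Complex space enters relativity in several ways. E.T. Newman \cite{Newman}
obtained real Maxwell fields from sources displaced into complex
space-time. A real electromagnetic field is itself a complex 3-vector, on
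which the Lorentz group acts by complex rotations \cite{BB}. A.P. Yefremov
\cite{Yef} used the same rotations to describe relativistic frames by triads
of quaternion units.

In the {\it algebrodynamics\/} of V.V. Kassandrov the complex space is
primary. It is the vector space of the biquaternion algebra $\B$, and real
geometry is to be derived from the automorphism group $G=SO(3,\C)$. This
group is isomorphic to the proper orthochronous Lorentz group, but $\B$
contains no 4-vector representation of it. In \cite{K05} Kassandrov proposed
to assign to a complex vector ${\bf z}={\bf p}+i{\bf q}$ the time and
position
\be{old}
 T=|{\bf p}|^2+|{\bf q}|^2,\qquad {\bf R}=2\,{\bf p}\times{\bf q}.
\ee
They satisfy $T^2-|{\bf R}|^2=|\sigma|^2$, where
$\sigma={\bf z}\cdot{\bf z}$. He interpreted $|\sigma|$ as the interval and
$\alpha=\arg\sigma$ as a {\it geometric phase}, and developed the resulting
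picture in \cite{K09}.

However, the quantities (\ref{old}) have the form of the energy density and
Poynting vector of a Maxwell field, and do not make up a 4-vector. The most
recent treatment known to us, by Kassandrov and N.V. Markova \cite{KM},
acknowledges that their transformation law differs from the Lorentz one.
There the Lorentz law is recovered for $ZZ^\dagger$, $Z\in\B$, under the left
shifts $Z\mapsto AZ$, which are not automorphisms. Since $ZZ^\dagger$ is
also not translation invariant, it is reinterpreted as an energy-momentum.
The original problem, to obtain Minkowski coordinates and their causal order
from the automorphisms, has thus remained open.

Meanwhile, a ten-dimensional space of vectors and bivectors is familiar from
other work. C. Fronsdal \cite{Fr} introduced it for massless fields, and
M.A. Vasiliev \cite{Vas} studied its causality. J.P. Gauntlett,
G.W. Gibbons, C.M. Hull and P.K. Townsend \cite{GGHT} analysed its cone of
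positive real $4\times4$ matrices as the cone of supersymmetry charges. In
these works the Minkowski part is given in advance, and the cone comes from
a larger symmetry. Invariant cones in general were studied by E.B. Vinberg
\cite{Vin} and S.M. Paneitz \cite{Pan}; see also \cite{HN}. We shall use
Vinberg's method of projecting a cone onto a highest weight space.

In section 2 we prove that this known space, together with its cone, is
{\it forced\/} by the automorphisms of $\B$. We assume neither the number of
real coordinates, nor their transformation law, nor a metric. The
quantities (\ref{old}) reappear as the matrix square of the quickest
displacement in a given frame.

In section 3 we construct single-valued, exactly covariant maps from complex
paths to world lines, describe all the preimages of a world line under the
first of these maps, and bound the time spent on a closed path. In section 4
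we show that the uniqueness is peculiar to $\B$ among complex matrix
algebras.

\section{Minkowski space-time as the minimal \\ causal extension of complex space}

We write $Z=z_0+z_a\tau_a\in\B$, with $\tau_a$ the Pauli matrices. The
complex-linear automorphisms are $Z\mapsto gZg^{-1}$, $g\in SL(2,\C)$. They
fix $z_0$ and act irreducibly on the space $V=\C^3$ of traceless matrices.
Unless stated otherwise, $Z$ is traceless below. It can be replaced by the
symmetric matrix
\be{F}
 F=Z\epsilon=\begin{pmatrix}-w_-&z_3\\ z_3&w_+\end{pmatrix},\qquad
 \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad w_\pm=z_1\pm iz_2 ,
\ee
for which
\be{FF}
 F\mapsto gFg^T,\qquad \det F=-\sigma,\qquad
 FF^\dagger=ZZ^\dagger=T+R_a\tau_a .
\ee
Minkowski space $\M$ consists of the Hermitian matrices $X=t+x_a\tau_a$. Its
transformation law is $X\mapsto gXg^\dagger$, its interval is $s^2=\det X$,
and its future cone is $X\ge0$. We shall need the boosts and rotations
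\be{ar}
 a_\psi=\diag(e^{\psi/2},e^{-\psi/2}),\qquad
 r_\varphi=\diag(e^{i\varphi/2},e^{-i\varphi/2}).
\ee

Let us first see why (\ref{old}) has to be replaced. The vectors $(0,0,1)$
and $(1,0,0)$ both have $T=1$, ${\bf R}=0$. The boost $a_\psi$ fixes the
first and gives the second $T=\cosh2\psi$. So no transformation of
$(T,{\bf R})$ at all is induced by this boost. More generally, a
biquaternion with $\sigma\ne0$ is conjugate to a diagonal matrix. The latter
is fixed by all the transformations (\ref{ar}), whereas no nonzero $X$ is.
This is the familiar reason why a bivector defines no vector, and it gives
the following.

\res{A}{Every $G$-covariant map $\B\to\M$ vanishes wherever $\sigma\ne0$. If
it is continuous, it vanishes identically.}

The real coordinates must therefore be adjoined to the complex ones. We call
a triple $(E,\pi,C)$ a {\it causal extension\/} of $V$ if
\begin{itemize}
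\item $E$ is a finite-dimensional real space with a continuous linear action
of $G$;
\item $\pi:E\to V$ is a covariant real-linear map onto $V$;
\item $C$ is a $G$-invariant closed convex cone that spans $E$, and
$C\cap(-C)=\{0\}$.
\end{itemize}
The elements of $C$ are the allowed displacements. They can be added and
rescaled, and no nonzero one can be undone. Closedness excludes Newtonian
cones such as $\{t>0\}\cup\{0\}$ in $\R\oplus V$. An isomorphism of
extensions is required to respect $G$, $\pi$ and $C$.

One example is $E=\M\oplus V$ with the cone
\be{K}
 K=\{(X,F):\ \eta^\dagger X\eta\ge|\eta^\dagger F\bar\eta|
 \ \mbox{ for all }\eta\in\C^2\}.
\ee
Indeed, the expression
\be{Q}
 Q(\eta)=\eta^\dagger X\eta+\Re(\eta^\dagger F\bar\eta)
\ee
identifies $\M\oplus V$ with the real quadratic forms on $\C^2=\R^4$. The
substitution $\eta\to i\eta$ separates its two terms, and both spaces have
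dimension ten. On varying the phase of $\eta$ one sees that (\ref{K}) means
$Q\ge0$, so $K$ is the cone of \cite{GGHT}. A non-negative form is a sum of
four squares, and $2(\Re\,\eta^\dagger\xi)^2$ corresponds to the pair
$(\xi\xi^\dagger,\xi\xi^T)$. Hence
\be{gen}
 K=\Big\{\sum_{j=1}^4(\xi_j\xi_j^\dagger,\ \xi_j\xi_j^T):\ \xi_j\in\C^2\Big\}.
\ee

Now let $(E,\pi,C)$ be arbitrary. The space $E$ is completely reducible, and
its complexification is a sum of the standard representations $D(j,k)$ with
$j+k$ an integer. On a vector of weight $(m,m')$ the transformations
(\ref{ar}) act by the factors $e^{(m+m')\psi}$ and $e^{i(m-m')\varphi}$. Let
$N$ be the largest value of $j+k$ that occurs. Since $V$ complexifies to
$D(1,0)\oplus D(0,1)$, we have $N\ge1$. The operator
\be{P}
 P=\lim_{\psi\to+\infty}e^{-N\psi}a_\psi
\ee
projects $E$ onto the top eigenspace $E_N$ of the boosts. As $C$ is closed
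and invariant, $P(C)=C\cap E_N$. This cone is nonzero because $C$ spans $E$.

The cone $P(C)$ contains no line, so some linear functional $\ell$ on $E_N$
is strictly positive on $P(C)\setminus\{0\}$. After averaging over
$r_\varphi$ we may take $\ell$ rotation invariant. The rotations thus have a
trivial component in $E_N$. The top vector of $D(j,k)$ acquires the factor
$e^{i(j-k)\varphi}$, so $D(N/2,N/2)$ must occur in $E$. It follows that
\be{dim}
 \dim E\ge6+(N+1)^2 .
\ee
In particular, $\dim E\le14$ implies $N=1$.

Suppose that $N=1$. Then $E$ is a sum of invariant lines, copies $X^{(i)}$
of $\M$, and copies of $V$. The coordinates on $E_1$ are the $(1,1)$ entries
of the Hermitian and of the symmetric matrices. Rotations fix the former and
multiply the latter by $e^{i\varphi}$. Therefore
$\ell=\sum\ell_iX^{(i)}_{11}$. Write $F(c)=\pi(c)\epsilon$, and put
\be{rho}
 \rho=\max\{|F(c)_{11}|:\ c\in P(C),\ \ell(c)=1\},\qquad
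 \phi=\rho\sum\ell_iX^{(i)} .
\ee
The maximum is taken over a compact set. It is positive, since
$F(Pc)_{11}=F(c)_{11}$, the cone $C$ spans $E$, and $\pi$ is onto. The map
$\phi:E\to\M$ is covariant, and for every $c\in C$
\be{ineq}
 |F(c)_{11}|=|F(Pc)_{11}|\le\rho\,\ell(Pc)=\phi(c)_{11}.
\ee
Apply this to $gc$. The first row of $g$ is an arbitrary nonzero
$\eta^\dagger$, so $(\phi(c),F(c))\in K$.

Conversely, a maximizer in (\ref{rho}), suitably rotated and rescaled, is
mapped to $(\xi\xi^\dagger,\xi\xi^T)$ with $\xi=(1,0)^T$. The group
$SL(2,\C)$ is transitive on nonzero spinors. By (\ref{gen}), the image of
$C$ is then the whole of $K$.

If $\dim E=10$, the map $(\phi,\pi)$ is an isomorphism. Any other covariant
linear map $E\to\M$ is a real multiple of $\phi$, and only the multiplier
$1$ preserves (\ref{K}). We have proved the main result.

\res{B}{Every causal extension of $V$ has dimension at least ten. A
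ten-dimensional one is isomorphic to $(\M\oplus V,K)$, in exactly one way.
Every extension with $\dim E\le14$, and more generally every extension with
$N=1$, has a covariant linear map $\phi:E\to\M$ such that $(\phi,\pi)$ takes
$C$ onto $K$.}

In the minimal extension the displacements with ${\bf z}=0$ form exactly the
cone $X\ge0$. Thus the number of real coordinates, their Lorentz law and
their light cone are all consequences of the definition. The scalar $z_0$
may be included among the additional coordinates, since it does not change
$N$. A minimal extension of the whole algebra $\B$ therefore has dimension
twelve, and it induces the same cone $K$.

The number $14$ cannot be increased. Let $E$ consist of the pairs
$(H,{\bf z})$, with $H$ a Hermitian $3\times3$ matrix and
$(H,{\bf z})\mapsto(OHO^\dagger,O{\bf z})$ for $O\in G$. Take the closed
convex cone generated by all $(OO^\dagger,O{\bf z})$ with $|{\bf z}|\le1$.
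Since $\|O\|\ge1$, it lies in the set $H\ge0$, $|{\bf z}|\le\tr H$, and
contains no line. The matrices $H$ form the irreducible representation
$D(1,1)$, so the cone spans $E$. This 15-dimensional extension has no
nonzero covariant linear map to $\M$.

Let us now examine the set $K({\bf z})$ of real displacements $X$ allowed
together with a given ${\bf z}$. By the Autonne--Takagi factorization
\cite{HJ}, there is a unitary $k$ with $kFk^T=\diag(f_1,f_2)$, $f_i\ge0$.
The substitution $(X,F)\to(kXk^\dagger,kFk^T)$ preserves $K$ and $t$, so we
may assume that $F$ has this form. By (\ref{FF}),
\be{sing}
 f_1^2+f_2^2=2T,\qquad f_1f_2=|\sigma| .
\ee
Condition (\ref{K}) gives $X_{11}\ge f_1$ and $X_{22}\ge f_2$, so that
$2t\ge f_1+f_2$. In the case of equality the non-negative form $Q$ vanishes
at $(i,0)^T$. This spinor is then $Q$-orthogonal to every $(0,b)^T$, which
forces $X_{12}=0$. The remaining matrix $\diag(f_1,f_2)=\sqrt{FF^\dagger}$
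does satisfy (\ref{K}). With the Cayley--Hamilton identity, the unique
element of least time is therefore
\be{root}
 X=\sqrt{ZZ^\dagger},\qquad
 t=\sqrt{\frac{T+|\sigma|}2},\qquad {\bf x}=\frac{\bf R}{2t}
\ee
(with $X=0$ for ${\bf z}=0$).

A timelike $X\in K({\bf z})$ can be brought to rest, and in that frame
\be{bound}
 s=t\ge\tfrac12(f_1+f_2)\ge|\sigma|^{1/2}.
\ee
For a null $X$ we apply this to $X+\varepsilon$ and let $\varepsilon\to0$.

To describe the case of equality, factorize
$F=\frac12(\xi\zeta^T+\zeta\xi^T)$ into its principal spinors \cite{PR}, and
put
\be{hyp}
 X_\mu=\tfrac12(\mu\,\xi\xi^\dagger+\mu^{-1}\zeta\zeta^\dagger),\qquad\mu>0 .
\ee
This family is covariant and lies in $K({\bf z})$ by the inequality of the
arithmetic and geometric means. Direct calculation gives
\be{ident}
 4T=|\xi|^2|\zeta|^2+|\xi^\dagger\zeta|^2,\qquad
 4|\sigma|=|\xi|^2|\zeta|^2-|\xi^\dagger\zeta|^2=4\det X_\mu .
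\ee
For $\mu=|\zeta|/|\xi|$ the time of $X_\mu$ is $\frac12|\xi||\zeta|$, which
coincides with (\ref{root}). Hence the element of least time in any frame
belongs to the family. When $\sigma\ne0$, equality in (\ref{bound}) makes
$X$ the element of least time in its own rest frame.

\res{C}{Every $X\in K({\bf z})$ satisfies $s^2\ge|\sigma|$. For
$\sigma\ne0$ equality holds exactly on the hyperbola (\ref{hyp}). In each
frame $K({\bf z})$ has a unique element of least time. It is given by
(\ref{root}) and has $s^2=|\sigma|$.}

The old coordinates $T+R_a\tau_a$ are thus the {\it matrix square\/} of the
quickest displacement. Squaring doubles the rapidity, which explains the
double angle noticed in \cite{K05}. Their failure to be covariant reflects
the fact that different observers select different points of (\ref{hyp}).

\section{Paths in complex space and their world lines \\
in Minkowski space-time}

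Let ${\bf z}(\lambda)$, $0\le\lambda\le1$, be an absolutely continuous path
in $V$. A {\it lift\/} is an absolutely continuous curve $X(\lambda)$ with
$X(0)=0$ and $\dot X\in K(\dot{\bf z})$ almost everywhere. Every lift is a
future-directed causal curve. We call $\sqrt{\det X(1)}$ its {\it interval}
and look for the lift on which it is least.

The path will be called {\it generating\/} if its increments
$Z(\lambda)-Z(0)$, together with the unit, generate $\B$. By Burnside's
theorem this means that they have no common eigenvector. The spinor
$\epsilon\bar\eta$ is an eigenvector of $Z$ exactly when
$\eta^\dagger F\bar\eta=0$. So a path is generating if and only if
\be{c}
 \kappa=\min_{|\eta|=1}\int_0^1|\eta^\dagger\dot F\bar\eta|\,d\lambda>0 .
\ee
Such paths form an open set in the norm $\int|\dot{\bf z}|\,d\lambda$. The
set is dense, since a small generating piece can be inserted into any path.

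An observer is described by $U=g^\dagger g$, $g\in SL(2,\C)$, and measures
the time $t_U(X)=\frac12\tr UX$. For $X\ge0$ one has
$t_U(X)\ge\sqrt{\det X}$. If $X$ is timelike, equality holds only in its
rest frame. By (C), each observer has a unique quickest lift $X_U(\lambda)$,
obtained by integrating (\ref{root}) in that observer's frame. Denote its
duration by $L(U)=t_U(X_U(1))$. We minimize $L$ over all observers, following
the idea of G. Kempf and L. Ness \cite{KN} of minimizing a norm along an
orbit.

Any two observers can be placed, by a change of frame, on the line
$U=\diag(e^\psi,e^{-\psi})$. On this line (\ref{root}) gives
\be{L}
\begin{split}
 L(\psi)&=\frac12\int_0^1\sqrt{h}\,d\lambda,\\
 h&=|\dot F_{11}|^2e^{2\psi}+|\dot F_{22}|^2e^{-2\psi}
   +2|\dot F_{12}|^2+2|\sigma(\dot{\bf z})| .
\end{split}
\ee
Let $b$ be the sum of the first two terms of $h$. Then $h''=4b$,
$|h'|\le2b$ and $h\ge b$, so wherever $h>0$
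\be{conv}
 (\sqrt h)''=\frac{2hh''-h'^2}{4h^{3/2}}\ge\frac{b^2}{h^{3/2}} .
\ee
Thus $L$ is convex on every such line. For a generating path it is strictly
convex, because $\dot F_{11}\ne0$ on a set of positive measure.

Further, $U\ge\|U\|\eta\eta^\dagger$, where $\eta$ is a unit eigenvector for
the larger eigenvalue. Together with (\ref{K}) this yields
\be{coer}
 L(U)\ge\tfrac12\kappa\|U\| .
\ee
For a generating path $L$ therefore has exactly one minimum point $U_*$.

By (\ref{K}) and (\ref{c}), every lift of a generating path has $X(1)>0$.
Let $U$ be the rest frame of $X(1)$. Then
\be{chain}
 \sqrt{\det X(1)}=t_U(X(1))\ge L(U)\ge L(U_*)\ge\sqrt{\det X_{U_*}(1)} .
\ee
So $X_{U_*}$ has the least interval. Any other lift with the same interval
must have $U=U_*$ and must be the quickest in this frame, so it coincides
with $X_{U_*}$.

Two further properties of $L$ hold for all paths.

(i) {\it If $X_U(1)$ is at rest for the observer $U$, then $U$ minimizes
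$L$.} Take $U=1$. On every line through it one has
$L(\psi)\le L(0)\cosh\psi$, by comparison with the same lift. Convexity gives
$L(\psi)\ge2L(0)-L(-\psi)\ge L(0)(2-\cosh\psi)$. Hence $L'(0)=0$, and the
convex function $L$ has a minimum there.

(ii) {\it If $U=1$ minimizes $L$ and the path is not generating, then
$\dot{\bf z}=w(\lambda){\bf n}$, with $w$ complex and ${\bf n}$ a fixed real
unit vector.} Indeed, after a rotation $\dot F_{11}=0$. The function
(\ref{L}) is then strictly decreasing unless $\dot F_{22}=0$ as well.

Suppose now that a non-generating path has a lift $X$ of least interval. If
$X(1)$ is timelike, its rest frame $U$ minimizes $L$, since for every $U'$
\[
 L(U)\le\sqrt{\det X(1)}\le\sqrt{\det X_{U'}(1)}\le L(U') .
\]
By (ii), the boosts along ${\bf n}$ fix the increments of the path. They
carry $X$ into other minimizers. If $X(1)$ is null and nonzero, $2X$ is
another minimizer. If $X(1)=0$, the path is constant and any light ray is a
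minimizer. We arrive at the following conclusion.

\res{D}{A complex path has exactly one lift of least interval if and only if
it is generating. This lift is
\be{line}
 X(\lambda)=\int_0^\lambda\sqrt{\dot Z\dot Z^\dagger}\,d\lambda ,
\ee
evaluated in the unique rest frame in which the integral has
${\bf x}(1)=0$. Its proper time is $ds=|\sigma(\dot{\bf z})|^{1/2}d\lambda$.}

By uniqueness, the map ${\bf z}(\lambda)\mapsto X(\lambda)$ takes every
automorphism of $\B$ into the corresponding Lorentz transformation. It is
also unaffected by translations of the path and commutes with
reparametrization.

The map is continuous in the norms $\int|\dot{\bf z}|\,d\lambda$ and
$\int\|\dot X\|\,d\lambda$. Indeed, the element of least time depends
continuously on $(U,{\bf z})$ and is bounded by a constant times
$|{\bf z}|$ on compact sets of observers. For a convergent sequence of paths
with a generating limit, the functions $L$ therefore converge locally
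uniformly. By (\ref{coer}) their minimum points stay in a compact set, and
so tend to $U_*$. Dominated convergence then applies to the lifts.

Let us turn to the restoration of the complex path. Let $X(\lambda)$ be any
absolutely continuous future-directed causal curve with $X(0)=0$ and $X(1)$
timelike. Let $\alpha(\lambda)$ be any measurable phase. In the rest frame
of $X(1)$ we must solve $\sqrt{\dot Z\dot Z^\dagger}=\dot X$ with
$\sigma(\dot{\bf z})=e^{i\alpha}|\sigma(\dot{\bf z})|$. Write
$\dot{\bf z}=e^{i\alpha/2}({\bf p}+i{\bf q})$. The phase condition says that
${\bf p}\perp{\bf q}$ and $|{\bf p}|\ge|{\bf q}|$. Then (\ref{root}) reads
$\dot t=|{\bf p}|$, $\dot{\bf x}={\bf m}\times{\bf q}$, where
${\bf m}={\bf p}/|{\bf p}|$. The general solution is
\be{inv}
 \dot{\bf z}=e^{i\alpha/2}\,(\dot t\,{\bf m}+i\,\dot{\bf x}\times{\bf m}),
 \qquad |{\bf m}|=1,\quad {\bf m}\perp\dot{\bf x},
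\ee
with ${\bf m}(\lambda)$ real and measurable. By (i) and (ii), this path is
generating unless $\dot{\bf x}=0$ and ${\bf m}=\pm{\bf n}$ almost everywhere
on the set $\dot t>0$. The exception can always be avoided by the choice of
${\bf m}$.

\res{E}{Every causal world line with timelike separated ends, carrying any
prescribed geometric phase, is the lift of least interval of a generating
path. All such paths are given by (\ref{inv}), apart from the exception just
described.}

The freedom of one angle, found in \cite{K05} for the coordinates
(\ref{old}), thus survives in the covariant theory. If the path is the
vector part of a null path in $\B$, then $\dot z_0^2=\sigma(\dot{\bf z})$,
and (D) gives $ds=|dz_0|$. This is the relation between the interval and
complex proper time that was sought in \cite{K05}.

The frame in (D) depends on the whole path, so one may also ask for a
{\it local\/} law. By (A), it cannot involve $\dot{\bf z}$ alone. Consider
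$\dot X=f(\dot{\bf z},\ddot{\bf z})$ on paths for which neither
$\dot{\bf z}$ nor $\dot{\bf z}\times\ddot{\bf z}$ is a null vector. Such a
path has a complex Frenet triad (see, e.g., \cite{FT}),
\be{triad}
 {\bf e}_3=\frac{\dot{\bf z}}{\sqrt{\sigma(\dot{\bf z})}},\qquad
 {\bf e}_2=\frac{\dot{\bf z}\times\ddot{\bf z}}
 {\sqrt{\sigma(\dot{\bf z}\times\ddot{\bf z})}},\qquad
 {\bf e}_1={\bf e}_2\times{\bf e}_3 .
\ee
The corresponding matrices are $Z_a=g\tau_ag^{-1}$, with $g$ unique up to
sign. A change of sign of the roots multiplies $g$ on the right by a unitary
matrix, so the unit timelike vector $u=gg^\dagger$ is well defined. This is
the known passage from a bivector triad to a tetrad \cite{FMS,WCN}. The
identity $Y+\sum\tau_aY\tau_a=2\tr Y$, applied to $Y=(g^\dagger g)^{-1}$,
shows that $W=1+\sum Z_aZ_a^\dagger$ equals $2(\tr u)\,u$. We put
\be{local}
 \dot X=|\sigma(\dot{\bf z})|^{1/2}\,u,\qquad u=\frac{W}{\sqrt{2\tr W}} .
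\ee
Here each $Z_aZ_a^\dagger$ is the bilinear expression (\ref{old}) for one
vector of the triad.

The law (\ref{local}) is covariant and commutes with reparametrization. It
is also unchanged by the quaternion conjugation ${\bf z}\to-{\bf z}$. In the
frame where the triad is standard, $\dot{\bf z}=(0,0,w)$, and the hyperbola
(\ref{hyp}) consists of the matrices $|w|\diag(\mu,\mu^{-1})$. Formula
(\ref{local}) selects $\mu=1$. On the other hand, the half-turn about
${\bf e}_2$ reverses both $\dot{\bf z}$ and $\ddot{\bf z}$ and replaces
$\mu$ by $\mu^{-1}$. Any covariant law unchanged by conjugation must
therefore make the same choice.

\res{F}{On these paths, (\ref{local}) is the only covariant law
$\dot X=f(\dot{\bf z},\ddot{\bf z})\in K(\dot{\bf z})$ that is invariant
under quaternion conjugation and has
$\det\dot X=|\sigma(\dot{\bf z})|$. No law of first order has these
properties.}

Finally, consider a {\it closed\/} path with the complex area vector
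${\bf A}=\frac12\oint{\bf z}\times d{\bf z}$, and any lift of it. Fix an
observer. Write ${\bf A}=e^{i\theta}({\bf p}+i{\bf q})$ with
${\bf p}\perp{\bf q}$, $|{\bf p}|\ge|{\bf q}|$, and turn the third axis
along ${\bf p}$. Then $|A_3|=|{\bf p}|\ge|\sigma({\bf A})|^{1/2}$.

Let $l_\pm$ be the lengths of the closed plane curves $w_\pm(\lambda)$. From
(\ref{F}) and (\ref{K}) we get $\dot X_{11}\ge|\dot w_-|$ and
$\dot X_{22}\ge|\dot w_+|$, so $2t(1)\ge l_++l_-$. Choose two points that
divide the curve $w_+$ into arcs of equal length, and let $w_0$ be their
midpoint. Then $|w_+-w_0|\le l_+/4$ along the whole curve. Consequently
\be{area}
 |A_3|=\frac12\Big|\oint(w_+-w_0)\,dw_-\Big|
 \le\frac{l_+l_-}8\le\frac{t(1)^2}8 .
\ee
The infimum of $t(1)$ over all observers is $\sqrt{\det X(1)}$.

For the square with the vertices $(w_+,w_-)=(0,0),(1,0),(1,1),(0,1)$ and
$z_3=0$, one has $|\sigma({\bf A})|^{1/2}=1/2$. Its lift
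$\dot X=\diag(|\dot w_-|,|\dot w_+|)$ has $\det X(1)=4$. The time delay on
closed paths, discussed qualitatively in \cite{K05}, thus obeys a sharp
invariant bound.

\res{G}{Every lift of a closed complex path satisfies
$\det X(1)\ge8\,|\sigma({\bf A})|^{1/2}$, and the constant $8$ cannot be
improved.}

\section{The biquaternion algebra among matrix algebras: \\ is it exceptional?}

To conclude, let us apply the same definition to the traceless complex
$n\times n$ matrices $Z$, $n\ge3$, with the automorphisms
$Z\mapsto gZg^{-1}$. The irreducible complex representations of $SL(n,\C)$,
regarded as a real group, are the products $D(\mu,\nu)$ of a holomorphic
and an antiholomorphic representation with highest weights $\mu$ and $\nu$.

Replace $a_\psi$ by $e^{\psi d}$, where $d=\diag(d_1>\dots>d_n)$ is real and
traceless, and $r_\varphi$ by the diagonal unitary matrices. These act on
the top vector of $D(\mu,\nu)$ by the factor $e^{\psi(\mu+\nu)(d)}$ and the
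character $\mu-\nu$, respectively. The averaging argument leading to
(\ref{dim}) shows that, for each $d$, the extension contains some
$D(\mu,\mu)$ with $2\mu(d)\ge d_1-d_n$.

The defining representation meets this condition only if $d_1+d_n\ge0$, and
its dual only if $d_1+d_n\le0$. For $n\ge3$ both signs occur. Every other
nontrivial holomorphic irreducible representation has dimension at least $6$
for $n=3$, and at least $n(n-1)/2$ for $n\ge4$, by Weyl's dimension formula.
Its $D(\mu,\mu)$ thus has dimension greater than $2n^2$. So at least $2n^2$
real coordinates must be added, and $\dim E\ge4n^2-2$.

This value is attained on the triples $(X,Z,Y)$ with $X,Y$ Hermitian,
$X\mapsto gXg^\dagger$ and $Y\mapsto(g^\dagger)^{-1}Yg^{-1}$. There are two
invariant cones, defined respectively by
\be{two}
 \begin{pmatrix}X&Z\\Z^\dagger&Y\end{pmatrix}\ge0
 \qquad\mbox{and}\qquad
 \begin{pmatrix}X&Z+z_0\\Z^\dagger+\bar z_0&Y\end{pmatrix}\ge0
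 \ \mbox{ for some }z_0\in\C .
\ee
Both span the space and contain no line. Both are closed, since $X$ and $Y$
bound the off-diagonal block.

The three summands are inequivalent, so by Schur's lemma an isomorphism
between these extensions could only rescale $X$ and $Y$. In the first cone
${\rm rank}\,Z\le{\rm rank}\,X$. The second contains the point
$X=Y=\diag(1,0,\dots,0)$, $Z=X-1/n$, where ${\rm rank}\,Z=n$. The two
extensions are therefore not isomorphic.

\res{H}{For $n\ge3$ the minimal causal extensions have dimension $4n^2-2$
and are not unique. Among the complex matrix algebras of order $n\ge2$, only
$\B$ has a unique minimal causal extension.}

The reason is that for $n=2$ the defining representation is equivalent to
its dual. A single Hermitian matrix then suffices, and it is a Minkowski
vector. Thus the claim of \cite{K05}, that the automorphisms of $\B$ encode
Minkowski space with its causal order, is true in the form (B), while (D)
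and (F) supply the covariant maps. These results are kinematical. Whether
the field equations of algebrodynamics select one of the lifts, and whether
the free phase in (E) has a quantum meaning, are questions we have not
addressed.

\small
\begin{thebibliography}{99}

\bibitem{Newman}
E.T. Newman, {\it J. Math. Phys.\/} {\bf 14}, 102 (1973).

\bibitem{BB}
I. Bialynicki-Birula and Z. Bialynicka-Birula, {\it J. Phys. A\/} {\bf 46},
053001 (2013); arXiv:1211.2655.

\bibitem{Yef}
A.P. Yefremov, {\it Grav. Cosmol.\/} {\bf 2}, 77 (1996).

\bibitem{K05}
V.V. Kassandrov, {\it Grav. Cosmol.\/} {\bf 11}, 354 (2005); gr-qc/0602088.

\bibitem{K09}
V.V. Kassandrov, {\it Phys. Atom. Nucl.\/} {\bf 72}, 813 (2009);
arXiv:0907.5425.

\bibitem{KM}
V.V. Kassandrov and N.V. Markova, ``Extended geometry and kinematics induced
by biquaternionic and twistor structures'', arXiv:2209.01050.

\bibitem{Fr}
C. Fronsdal, in: ``Essays on Supersymmetry'', Reidel, Dordrecht, 1986.

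\bibitem{Vas}
M.A. Vasiliev, hep-th/0111119.

\bibitem{GGHT}
J.P. Gauntlett, G.W. Gibbons, C.M. Hull and P.K. Townsend,
{\it Commun. Math. Phys.\/} {\bf 216}, 431 (2001); hep-th/0001024.

\bibitem{Vin}
E.B. Vinberg, {\it Funct. Anal. Appl.\/} {\bf 14}, 1 (1980).

\bibitem{Pan}
S.M. Paneitz, {\it J. Funct. Anal.\/} {\bf 43}, 313 (1981).

\bibitem{HN}
J. Hilgert and K.-H. Neeb, in: ``Positivity in Lie Theory: Open Problems'',
de Gruyter, Berlin, 1998, p. 99.

\bibitem{HJ}
R.A. Horn and C.R. Johnson, ``Matrix Analysis'', Cambridge Univ. Press,
1985, section 4.4.

\bibitem{PR}
R. Penrose and W. Rindler, ``Spinors and Space-Time'', vol. 1, Cambridge
Univ. Press, 1984.

\bibitem{KN}
G. Kempf and L. Ness, {\it Lecture Notes in Math.\/} {\bf 732}, 233 (1979).

\bibitem{FT}
A.D. Falqueto and F. Tari, arXiv:2505.24719.

\bibitem{FMS}
J.J. Ferrando, J.A. Morales and J.A. S\'aez, {\it Class. Quantum Grav.\/}
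{\bf 18}, 4939 (2001).

\bibitem{WCN}
L. Wylleman, L.F.O. Costa and J. Nat\'ario, arXiv:2007.15384.

\end{thebibliography}
\end{document}
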